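\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Amplification and Derandomization by Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grossman and Moshkovitz showed how to make the error probability of certain algorithms exponentially small, and then to remove their randomness non-uniformly, at almost no cost in run-time. We give a short proof. To find a good random seed, draw many seeds and repeatedly discard the half that looks worse on average. The analysis uses Hoeffding's inequality, Cauchy--Schwarz and a union bound. It solves their biased coin problem with the optimal dependence on the error probability. With no restarts, moving thresholds, sketches or oblivious verifiers, it also gives the four nearly linear time algorithms announced in their abstract, with equal or better parameters:
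\begin{enumerate}
\item \textbf{Dense Max-Cut:} a cut of value $1-O(\eps)$ when one of value $1-\eps$ exists.
\item \textbf{Approximate Clique:} a set of density $1-\eps$ as large as a promised clique.
\item \textbf{Free Games:} a labeling whose value is within $\eps$ of optimal.
\item \textbf{Reed--Muller Codes:} a reduction from list decoding to unique decoding.
\end{enumerate}
Their introduction makes a sharper claim about Max-Cut, whose proof is incorrect. We prove that claim with a different dependence on the density, and show that the stated dependence would solve 3SAT with $m$ clauses in time $2^{\tO(m^{2/3})}$.
\end{abstract}

\section{Introduction}

\subsection{Amplification}

How long does it take to find a random seed that is almost certainly good? For error probability $e^{-k}$ one has to look at about $k$ seeds, and certifying a single seed takes about $k$ tests. Grossman and Moshkovitz~\cite{GM} discovered that these two costs need not multiply. They model seeds as coins drawn independently from a source. The \emph{bias} of a coin is its probability of heads, and it can be learned only by tossing. Their amplification theorem, on which all of their algorithms rest, is the following.

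\begin{theorem}[Biased coin]\label{t:coin}
Let $k\ge2$ and $0<\eta,\zeta<1$, and let $\alpha>0$ be a constant, such as $2/3$. Suppose that a random coin has bias at least $1-\eta$ with probability at least $\alpha$. Then one can find a coin of bias at least $1-\eta-\zeta$, except with probability $e^{-k}$, using $O((k/\zeta^2)\log^2k)$ tosses in the worst case.
\end{theorem}

This is \cite[Lemma 4.2]{GM}, with $\log^2(k/\zeta)$ improved to $\log^2k$. (Statement numbers refer to the arXiv version.) Their algorithm follows one coin at a time, and restarts when the coin falls below a slowly decreasing threshold. Ours splits a pile of coins in two, estimates the \emph{average} bias of each half, and keeps the better half. It can reach a given bad coin along only one path, so the probability of doing so is a product that we bound directly.

\subsection{Derandomization}

Suppose that an algorithm draws a seed $r$ from a fixed distribution, and that on input $x$ this seed has a \emph{quality} $Q_x(r)\in[0,1]$. A \emph{$\delta$-test} is a randomized procedure that, given $x$ and $r$, outputs a number in $[0,1]$ whose expectation is within $\delta$ of $Q_x(r)$.

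\begin{theorem}[No slowdown]\label{t:main}
Let $k\ge1$ and $0<\delta<1$. Suppose that on $N$-bit inputs, drawing a seed and running a $\delta$-test each take time at most $\tau$. Then a seed $r^*$ with
\[
Q_x(r^*)\ge \E_r\,Q_x(r)-3\delta
\]
can be found in time $\tO(k\tau/\delta^2)$, except with probability $e^{-k}$. A deterministic non-uniform algorithm finds such a seed for every input in time $\tO(N\tau/\delta^2)$.
\end{theorem}

The original algorithm is then run only once, on $r^*$.

\subsection{Context}

For cliques and free games, the tests in \cite{GM} are too slow to bring the error below $2^{-N}$. That paper therefore compresses the input to a sketch, and builds an ``oblivious verifier'' that follows every execution of the restart algorithm consistent with the sketch. These verifiers are the longest part of the proof. In \cite[Remark 6.2]{GM} the authors outline how faster tests could replace them, and the idea of avoiding sketches is theirs.

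Theorem~\ref{t:main} makes that route short because it involves only expectations. We never have to show that a test is accurate with high probability, or that most seeds are good. In each application we compute the average quality of a seed, and obtain the test by replacing averages with sample averages.

\subsection{Applications}

For the first three problems, ``in time $T$'' means that there are two algorithms with run-time $T$. One is a Las Vegas algorithm that fails with probability at most $e^{-N}$, and the other is deterministic and non-uniform. Here $N$ is the input length, which is $n^2$ for a graph on $n$ vertices.

\subsubsection{Max Cut on Dense Graphs}

A graph is \emph{$\gamma$-dense} if it has $\gamma n^2/2$ edges. The \emph{value} of a cut is the fraction of edges that cross it.

\begin{theorem}\label{t:cut}
Given $0<\eps,\zeta<1$ and a $\gamma$-dense graph with a cut of value at least $1-\eps$, one can find:
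\begin{enumerate}
\item a cut of value $1-O(\eps)$ in time $\tO(n^2\,2^{O(1/(\gamma\eps))})$, if the graph is regular;
\item a cut of value $1-\eps-O(\zeta)$ in time $\tO(n^2\,2^{O(1/(\gamma\zeta^2))})$.
\end{enumerate}
\end{theorem}

Regularity is assumed for Max-Cut throughout \cite{GM}. Since $1/(\gamma\eps)\le1/\gamma^2+1/\eps^2$, Part~1 implies the result in their abstract.

We fall short of one statement. Theorem 1.1 of \cite{GM} claims the value in Part~2 in time $\tO(n^2(1/\zeta)^{O(1/\gamma^2+1/\zeta^2)})$. Theorem~\ref{t:cut} gives this when $\eps=O(\zeta)$, and when $\gamma=\Omega(1/\log(1/\zeta))$, which includes constant density. It does not give it for all $\gamma$ and $\zeta$. The proof in \cite{GM} fails already at constant density, and the claim for $\gamma=\Theta(\zeta)$ would give a $2^{\tO(m^{2/3})}$-time algorithm for 3SAT. Both facts are shown in Appendix~\ref{s:app}, which the rest of the paper does not use.

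\subsubsection{Approximate Clique}

The \emph{density} of a vertex set is the fraction of its pairs that are edges.

\begin{theorem}\label{t:clique}
Given $0<\rho,\eps<1$ and a graph with a clique on $\rho n$ vertices, one can find a set of $\rho n$ vertices of density at least $1-\eps$ in time $\tO(n^2\,2^{O(1/(\rho^2\eps^2))})$.
\end{theorem}

This implies \cite[Theorem 1.2]{GM}, which has $\rho^3$ in place of $\rho^2$ and error probability $e^{-\Omega(n)}$.

\subsubsection{Free Games}

A free game $\mathcal G$ has vertex sets $X,Y$, an alphabet $\Sigma$, and a predicate $\pi_{xy}:\Sigma^2\to\{0,1\}$ for each $(x,y)\in X\times Y$. Thus $N=|X||Y||\Sigma|^2$. The value of a labeling $a:X\to\Sigma$, $b:Y\to\Sigma$ is $\E_{x,y}\pi_{xy}(a(x),b(y))$, and $\val(\mathcal G)$ is the largest such value.

\begin{theorem}\label{t:free}
Given $\eps_0$, $0<\eps<1$ and a free game with $\val(\mathcal G)\ge1-\eps_0$, one can find a labeling of value at least $1-\eps_0-4\eps$ in time $\tO(|X||Y|\,|\Sigma|^{O(\eps^{-2}\log|\Sigma|)})$.
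\end{theorem}

This implies \cite[Theorem 1.3]{GM}, which has $\log(|\Sigma|/\eps)$ in the exponent and error probability $e^{-\Omega(|X||\Sigma|)}$.

\subsubsection{From List Decoding to Unique Decoding}

The \emph{agreement} of two functions is the fraction of points on which they are equal. The next theorem implies \cite[Theorem 1.5]{GM}.

\begin{theorem}\label{t:RM}
Let $\F$ be a field of size $q$, let $m\ge4$ and $d\ge0$ be integers, and suppose that $\eps>(2/q)^{1/3}$ and $\eps+2\sqrt{d/q}<\rho<1$. Given $f:\F^m\to\F$, one can list at most $6/\rho$ functions so that every polynomial of degree at most $d$ with agreement at least $\rho$ with $f$ has agreement at least $1-\eps$ with one of them. This can be done in time $\tO(q^m\poly(q))$, both by a randomized algorithm with error probability less than $q^{-q^m}$ and by a deterministic non-uniform algorithm.
\end{theorem}

\subsection{Previous Work}

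The closest work on Theorem~\ref{t:coin} is by Gong and Sellke~\cite{GoSe}. They point out a missing union bound in the restart analysis of \cite{GM}, and analyze a moving-threshold algorithm rigorously with a supermartingale. They also prove that order $k\log^2k$ tosses are necessary and determine the leading constant, which our argument does not give.

Median elimination~\cite{EMM} and sequential halving~\cite{KKS} also discard half of the coins in each round, but they rank the coins individually. The analysis of sequential halving in \cite[Theorem 4]{ZSSJ} gives Theorem~\ref{t:coin} with an extra logarithm. Our halves are fixed in advance, which is what leaves a single path to each coin.

Our search is the method of conditional expectations with sampled estimates, which Goldreich~\cite{Gol} used to reduce search to decision for BPP. We observe that, applied to a pile of seeds, it already amplifies at the optimal rate. The final step of fixing the randomness is due to Adleman~\cite{Adl}. The underlying sampling algorithms are credited in their own sections.

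\section{Preliminaries}

\subsection{Conventions and Inequalities}

Samples are uniform and independent, and $\E_v$ is an average over the range of $v$. The notation $\tO(T)$ hides powers of $\log T$. We use the following standard bounds \cite[Sections 2.5 and 2.6]{BLM}.

\begin{lemma}[Hoeffding]\label{l:hoef}
Let $Z$ be an average of $t$ independent random variables in $[0,1]$. For $\beta\ge0$, each of the events $Z\ge\E Z+\beta$ and $Z\le\E Z-\beta$ has probability at most $e^{-2t\beta^2}$. If $Z_1,\dots,Z_g$ are such averages, possibly dependent on one another, then
\[
\E\max_j|Z_j-\E Z_j|\le\sqrt{\ln(2g)/(2t)}.
\]
\end{lemma}

\subsection{Non-Uniform and Randomized Algorithms}

Algorithms have random access to their input, which is an adjacency matrix or a table. Their random choices are uniform integers, from ranges that depend only on the input size and the numerical parameters. All run-times are worst case. A \emph{Las Vegas} algorithm either gives a correct output or reports failure. A \emph{non-uniform} algorithm has random access to an advice string, no longer than its run-time, that depends only on the input size and the numerical parameters.

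\section{Amplification by Binary Search}

In this section we find a coin that is nearly as good as the average coin. We allow a toss to be any number in $[0,1]$, and the bias is then its expectation. The algorithm is in Figure~\ref{f:search}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Keep-Better-Half}$(k,\delta)$
\begin{enumerate}\itemsep0pt
\item Set $\ell=\lceil\log_2(2(k+1)/\delta^2)\rceil$ and $K=\lceil\ell(k+1+\ell)/\delta^2\rceil$.
\item Draw $2^\ell$ coins and place them in a row.
\item Repeat $\ell$ times: split the row into its left and right halves. For each half, add up $K$ tosses, each of a freshly chosen random coin from that half. Keep the half with the larger sum, breaking ties arbitrarily.
\item Return the remaining coin.
\end{enumerate}
\end{minipage}}
\caption{Finding a coin whose bias is at least the average bias minus $\delta$.}\label{f:search}
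\end{figure}

\begin{lemma}[Binary search]\label{l:search}
Let $k\ge1$ and $0<\delta<1$, and let $\mu$ be the expected bias of a random coin. \textsc{Keep-Better-Half} makes $O(\ell^2(k+\ell)/\delta^2)$ tosses and returns a coin of bias at least $\mu-\delta$, except with probability $e^{-k}$.
\end{lemma}

\begin{proof}
The number of tosses is $2\ell K$. By Hoeffding's inequality, the average bias of the row is at least $\mu-\delta/2$, except with probability $e^{-k-1}$. Fix such a row, and a coin $c$ in it of bias less than $\mu-\delta$.

Let $\mu_i$ be the average bias of the coins that remain if $c$ survives $i$ rounds. These numbers do not depend on the tosses. Put $\Delta_i=\max\{\mu_{i-1}-\mu_i,0\}$. Since $\mu_\ell$ is the bias of $c$, we have $\sum_i\Delta_i\ge\mu_0-\mu_\ell\ge\delta/2$.

If $\Delta_i>0$, then in round $i$ the average bias of the other half exceeds that of $c$'s half by $2\Delta_i$. By Hoeffding's inequality for the $2K$ fresh tosses, a coin $c$ that reaches this round survives it with probability at most $e^{-4K\Delta_i^2}$. The same bound is trivial if $\Delta_i=0$. By Cauchy--Schwarz,
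\[
\Pr[c\text{ is returned}]\le\exp\Bigl(-4K\sum_{i=1}^{\ell}\Delta_i^2\Bigr)\le\exp(-K\delta^2/\ell)\le e^{-k-1-\ell}.
\]
There are at most $2^\ell$ choices of $c$, so the total error probability is at most $2e^{-k-1}<e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coin}]
A \emph{trial} tosses a coin $O(1/\zeta^2)$ times, and passes if the fraction of heads is at least $1-\eta-\zeta/2$. For a suitable constant, coins of bias at least $1-\eta$ pass with probability at least $3/4$, and coins of bias below $1-\eta-\zeta$ pass with probability less than $\alpha/4$. So a random coin passes with probability at least $3\alpha/4$. Apply Lemma~\ref{l:search} with $\delta=\alpha/2$, using trials as tosses. After $O(k\log^2k)$ trials, and except with probability $e^{-k}$, it returns a coin that passes with probability at least $\alpha/4$. Such a coin has bias at least $1-\eta-\zeta$.
\end{proof}

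The same proof handles groups of $g$ coins, where the bias of a group is that of its best member. A trial then tosses each member $O(\log(2g)/\zeta^2)$ times and looks at the best result.

\section{Derandomization by Testing Seeds}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{l:search} with seeds as coins and tests as tosses. Bias and quality differ by at most $\delta$. We therefore lose $\delta$ in passing from average quality to average bias, $\delta$ in the search, and $\delta$ in passing back. For $k=N$, the probability that the search fails on at least one input is at most $2^Ne^{-N}<1$. So some outcome of the random choices works for all inputs, and we take it as the advice.
\end{proof}

\begin{remark}
The oblivious verifier theorem \cite[Theorem 3.2]{GM} is the same union bound, taken over sketches. Suppose that each input has an $s$-bit sketch. Suppose also that a predicate of the sketch and the random string holds only when a Las Vegas algorithm succeeds, and fails with probability below $2^{-s/t}$. It then fails on all of $t$ independent strings with probability below $2^{-s}$. Hence some $t$ strings serve all sketches, and running the algorithm on each of them derandomizes it at a cost of a factor $t$. The difficulty in \cite{GM} lies in constructing such predicates, and we will not need any.
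\end{remark}

The next lemma supplies the tests for cliques and free games.

\begin{lemma}[Nested averages]\label{l:nested}
Let $H,U,W$ be finite sets, and let
\[
Q=\max_{h\in H}\ \E_{u\in U}\ \phi_{h,u}\bigl(\E_{w\in W}\,\psi_{h,u}(w)\bigr),
\]
where $\psi_{h,u}:W\to[0,1]^g$, and $\phi_{h,u}:[0,1]^g\to[0,1]$ is $L$-Lipschitz in the maximum norm. Let $\hat Q$ be the same expression with $U$ and $W$ replaced by independent samples of size $t\ge(1+L)^2\ln(2g|H|)/\delta^2$. Then $\E|\hat Q-Q|\le\delta$.
\end{lemma}

\begin{proof}
Replace $U$ first. By Lemma~\ref{l:hoef}, the expected change is at most $\delta/(1+L)$. Now replace $W$. For each sampled $u$, consider the largest change in an inner average, over all $h$ and all $g$ coordinates. Its expectation is again at most $\delta/(1+L)$. So the second replacement costs at most $L\delta/(1+L)$.
\end{proof}

In the next three sections we apply Theorem~\ref{t:main} with $k=N$ and convert the resulting seed into a solution deterministically. To obtain a Las Vegas algorithm, we compute the value of this solution and report failure if it is too low.

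\section{Max Cut on Dense Graphs}

\subsection{The Average Seed}

Let $a(u,v)=1/\gamma$ if $uv$ is an edge and $a(u,v)=0$ otherwise, so that $\E_{u,v}a(u,v)^2=1/\gamma$. For real functions on the vertex set $V$, put
\[
\langle x,y\rangle=\E_v\,x(v)y(v),\quad \|x\|^2=\langle x,x\rangle,\quad (Ax)(v)=\E_u\,a(v,u)x(u),\quad F(x)=\langle x,Ax\rangle.
\]
Thus $F(x)$ is the average of $x(u)x(v)$ over the edges, and a cut $x\in\{\pm1\}^V$ has value $(1-F(x))/2$. We use the same formula for $x\in[-1,1]^V$. It is affine in each coordinate, so such an $x$ can be rounded to a cut one coordinate at a time, without loss, in $O(n^2)$ operations.

We guess the sides of a few random vertices, as in \cite{Vega}, and continue greedily, as in Mathieu and Schudy~\cite{MS}. A seed is a sample $u_1,\dots,u_T$ of vertices, and a guess is a vector $h\in\{\pm1\}^s$, where $s<T$. With $\sign(0)=1$, define recursively
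\[
w_i=\frac1i\sum_{j\le i}h_j\,a(\cdot,u_j),\qquad\text{and for $i>s$,}\qquad x_i=-\sign(w_{i-1}),\quad h_i=x_i(u_i).
\]
Let $y=\frac1T\sum_{s<i\le T}x_i$. Any one coordinate of $x_{s+1}$ or of $y$ can be computed in $\poly(T)$ operations.

\begin{lemma}[Sampling]\label{l:cut}
Let $x^*$ be a cut of value at least $1-\eps$, and consider the guess $h_j=x^*(u_j)$ for $j\le s$.
\begin{enumerate}
\item If the graph is regular and $s\ge1/(\gamma\eps)$, then $x_{s+1}$ has expected value at least $1-11\eps$.
\item If $s\ge1/(\gamma\zeta^2)$ and $T\ge s/\zeta$, then $y$ has expected value at least $1-\eps-O(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_j=x^*$ for $j\le s$, and let $z_i=\frac1i\sum_{j\le i}x_j$. Each $x_j$ depends only on $u_1,\dots,u_{j-1}$. So for each $v$, the terms $x_j(u_j)a(v,u_j)-(Ax_j)(v)$ are martingale differences, with second moment at most $\E_u\,a(v,u)^2$. Therefore
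\begin{equation}\label{e:var}
\E\|w_i-Az_i\|^2\le1/(\gamma i).
\end{equation}

\emph{Part 1.} In a regular graph, $(Ax^*+x^*)(v)$ is the average of $x^*(u)+x^*(v)$ over the neighbors $u$ of $v$. Hence $\|Ax^*+x^*\|^2\le4\eps$ by convexity. Since $\E w_s=Ax^*$, inequality \eqref{e:var} gives $\E\|w_s+x^*\|^2\le5\eps$. If $x_{s+1}(v)\ne x^*(v)$, then $|w_s(v)+x^*(v)|\ge1$. So in expectation at most a $5\eps$ fraction of the vertices are misplaced, and they touch at most a $10\eps$ fraction of the edges.

\emph{Part 2.} For $i>s$ we have $z_i=z_{i-1}+\xi/i$, where $\xi=x_i-z_{i-1}\in[-2,2]^V$. The choice of $x_i$ ensures that $\langle\xi,w_{i-1}\rangle\le0$. Therefore
\[
F(z_i)-F(z_{i-1})=\frac2i\langle\xi,Az_{i-1}\rangle+\frac{F(\xi)}{i^2}\le\frac4i\|Az_{i-1}-w_{i-1}\|+\frac4{i^2}.
\]
Sum over $s<i\le T$, and use \eqref{e:var} and $z_s=x^*$. This gives $\E F(z_T)\le F(x^*)+O(1/\sqrt{\gamma s})\le F(x^*)+O(\zeta)$. Finally, $y$ and $z_T$ differ by $s/T\le\zeta$ in each coordinate, so $F(y)\le F(z_T)+2\zeta$.
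\end{proof}

Part 2 is the martingale analysis of \cite{MS}, written as a Frank--Wolfe iteration~\cite{FW}. The quantity $1/(\gamma\zeta^2)$ also appears in \cite{YZ,BK}.

\subsection{Finding a Good Seed}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
For Part 1, take $\delta=\eps$, $s=\lceil1/(\gamma\eps)\rceil$ and $T=s+1$, and let the \emph{candidate} of a guess be $x_{s+1}$. For Part 2, take $\delta=\zeta$, $s=\lceil1/(\gamma\zeta^2)\rceil$ and $T=\lceil s/\zeta\rceil$, and let the candidate be $y$. The quality of a seed is the largest value among its $2^s$ candidates. Lemma~\ref{l:cut} bounds the average quality from below.

List the edges once. The test samples $O(s/\delta^2)$ of them, evaluates every candidate on the sample, and outputs the largest result. It takes $2^{O(s)}$ operations, and it is a $\delta$-test by Lemma~\ref{l:hoef}. Apply Theorem~\ref{t:main}, evaluate the candidates of the resulting seed exactly, and round the best one.
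\end{proof}

\section{Approximate Clique}

\subsection{The Average Seed}

We may assume that $\rho n\ge2$. Write $u\sim v$ if $u$ and $v$ are equal or adjacent. Set $\delta=\rho\eps/18$ and $s=\lceil1/\delta^2\rceil$. A seed is a sample $u_1,\dots,u_s$ of vertices. Following Goldreich, Goldwasser and Ron~\cite{GGR}, we guess which of them lie in the clique, and look among their common neighbors for vertices with few non-neighbors. For $I\subseteq\{1,\dots,s\}$, let
\[
\Gamma_I=\{v: v\sim u_i\text{ for all }i\in I\},\qquad d_I(v)=\Pr_w[w\in\Gamma_I,\ w\not\sim v].
\]
The quality of the seed is a smoothed count of such vertices:
\[
Q=\max_I\ \E_v\bigl[\mathbf 1_{v\in\Gamma_I}\cdot\max\{0,\,1-d_I(v)/\delta\}\bigr].
\]

\begin{lemma}[Sampling]\label{l:clique}
The average quality is at least $\rho-\delta$.
\end{lemma}

\begin{proof}
Let $C$ be the clique and take $I=\{i:u_i\in C\}$. Then $C\subseteq\Gamma_I$, so
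\[
Q\ge\rho-\delta^{-1}\Pr_{v,w}[v\in C,\ w\in\Gamma_I,\ w\not\sim v].
\]
For fixed $w$, this event says that among the independent draws $v,u_1,\dots,u_s$, the first is the only one in $\{c\in C:c\not\sim w\}$. By symmetry, its probability over $v$ and the seed is at most $1/(s+1)\le\delta^2$.
\end{proof}

\subsection{Finding a Good Seed}

\begin{proof}[Proof of Theorem~\ref{t:clique}]
Lemma~\ref{l:nested}, with $|H|=2^s$, $g=1$ and $L=1/\delta$, gives a $\delta$-test that takes $2^{O(s)}$ operations. Theorem~\ref{t:main} then finds a seed with $Q\ge\rho-4\delta$. Compute a maximizing $I$ in $2^{O(s)}n^2$ operations. The set $D=\{v\in\Gamma_I:d_I(v)<\delta\}$ has at least $(\rho-4\delta)n$ vertices, and each has fewer than $\delta n$ non-neighbors in $D$. Add or remove arbitrary vertices to reach size $\rho n$. The number of non-adjacent pairs is then at most
\[
\tfrac12\,\rho n\cdot\delta n+4\delta n\cdot\rho n=\frac{\eps(\rho n)^2}{4}\le\eps\binom{\rho n}{2}.\qedhere
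\]
\end{proof}

\section{Free Games}

\subsection{The Average Seed}

We use the sampling algorithm of Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}. Assume that $|\Sigma|\ge2$, and set $s=\lceil2\ln(2|\Sigma|)/\eps^2\rceil$. A seed is a sample $x_1,\dots,x_s$ from $X$. For $h\in\Sigma^s$, let $b_h(y)$ be the first label $b$ that maximizes $\frac1s\sum_i\pi_{x_iy}(h_i,b)$. The quality of the seed is the best value obtained by labeling $Y$ with some $b_h$ and then labeling $X$ optimally:
\[
Q=\max_h\ \E_x\ \max_{a\in\Sigma}\ \E_y\,\pi_{xy}(a,b_h(y)).
\]

\begin{lemma}[Sampling]\label{l:free}
The average quality is at least $\val(\mathcal G)-\eps$.
\end{lemma}

\begin{proof}
Let $a^*,b^*$ be an optimal labeling, and take $h_i=a^*(x_i)$. Fix $y$. The label $b_h(y)$ maximizes a sample estimate of $S_y(b)=\E_x\pi_{xy}(a^*(x),b)$. So $S_y(b^*(y))-S_y(b_h(y))$ is at most twice the largest error among these $|\Sigma|$ estimates. By Lemma~\ref{l:hoef}, its expectation is at most $\eps$. Averaging over $y$, the labeling $a^*,b_h$ has expected value at least $\val(\mathcal G)-\eps$.
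\end{proof}

\subsection{Finding a Good Seed}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Apply Lemma~\ref{l:nested} with $H=\Sigma^s$ and $g=|\Sigma|$, where $\phi$ takes the largest coordinate and so $L=1$. This gives an $\eps$-test that takes $|\Sigma|^{O(s)}$ operations. Theorem~\ref{t:main} finds a seed with $Q\ge\val(\mathcal G)-4\eps$. Evaluating the formula for $Q$ exactly takes $|X||Y||\Sigma|^{O(s)}$ operations and produces a labeling of value $Q$.
\end{proof}

\section{From List Decoding to Unique Decoding}

As in \cite{STV,GM}, we decode on small subspaces through a fixed anchor. Our anchor, as in \cite{GM}, is a line, and a polynomial is identified by its restriction to that line. If $d=0$, it suffices to list the frequent values of $f$, so assume that $d\ge1$. The hypotheses of Theorem~\ref{t:RM} give $(2/q)^{1/3}+2/\sqrt q<1$, and hence
\[
q>16,\qquad \eps>8/q,\qquad \rho>16/q,\qquad d/q<\rho^2/4.
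\]

For an affine subspace $W$, let $\cL(W)$ be the set of polynomials on $W$ of degree at most $d$ whose agreement with $f|_W$ is at least $0.7\rho$. The Johnson bound gives $|\cL(W)|<3/\rho$. Indeed, distinct polynomials have agreement at most $d/q$. If $L$ of them have average agreement $\theta\ge0.7\rho$ with $f|_W$, then Cauchy--Schwarz gives $(L\theta)^2\le L\theta+L^2d/q$, and so $L\le\theta/(\theta^2-d/q)<3/\rho$.

A \emph{flat} is an affine subspace of dimension $4$. For $d<q$, all polynomials of degree at most $d$ on $\F^4$ with agreement greater than $\sqrt{d/q}$ with a given function can be listed deterministically in time $\poly(q)$ \cite{GuSu,PW}. So we can compute $\cL(W)$ for a flat $W$. The bivariate version of this subroutine is used in \cite{GM}.

\subsection{The Average Seed}

A seed is a uniform line $\lambda$ in $\F^m$. It \emph{separates} a flat $W\supset\lambda$ if the members of $\cL(W)$ have distinct restrictions to $\lambda$. Its quality is the probability that it separates a uniform flat containing it.

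\begin{lemma}[Separation]\label{l:sep}
The average quality is at least $1-3/(2q)$.
\end{lemma}

\begin{proof}
Choose the flat $W$ first, and then choose $\lambda$ by passing three times to a uniform affine hyperplane. The space $\F^j$ has at least $q^j$ hyperplanes. A nonzero polynomial of degree at most $d<q$ vanishes identically on at most $d$ of them, since each gives a linear factor. So two given members of $\cL(W)$ coincide on $\lambda$ with probability at most $d(q^{-4}+q^{-3}+q^{-2})\le1.1d/q^2$. Take a union bound over the fewer than $4.5/\rho^2<9q/(8d)$ pairs.
\end{proof}

The other property we need holds for every line.

\begin{lemma}[Sampling]\label{l:flat}
Let $p$ have degree at most $d$ and agreement at least $\rho$ with $f$. For any line $\lambda$, a uniform flat $W\supset\lambda$ has $p|_W\in\cL(W)$, except with probability $1/q$.
\end{lemma}

\begin{proof}
Let $\mu\ge\rho-q^{-3}$ be the agreement of $p$ and $f$ outside $\lambda$. The $J=q^2+q+1$ planes in $W$ through $\lambda$ divide $W\setminus\lambda$ into equal parts. When they are listed in random order, any two of them form a uniform pair of distinct planes through $\lambda$. So the agreements on the parts have mean $\mu$, variance at most $\mu$, and non-positive covariances. Their average $Z$ therefore has variance at most $\mu/J$. If $p|_W\notin\cL(W)$, then $Z<0.7\rho+q^{-3}\le3\mu/4$. By Chebyshev's inequality, this has probability at most $16/(\mu J)\le16/(\rho q^2)<1/q$.
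\end{proof}

\subsection{Finding a Good Seed and Decoding}

\begin{proof}[Proof of Theorem~\ref{t:RM}]
Let $n=q^m$. To test a line, check whether it separates one random flat containing it. By Lemma~\ref{l:sep} and Theorem~\ref{t:main}, with $\delta=1/(6q)$ and $k=nq$, we find a line $\lambda$ of quality at least $1-2/q$, except with probability $e^{-nq}$.

For each $z\in\F^m$, perform $t=q^3$ independent trials. A trial picks a uniform flat $W$ containing $\lambda$ and $z$. If $\lambda$ separates $W$, the trial casts a vote $(P|_\lambda,z,P(z))$ for each $P\in\cL(W)$. Call $u$ \emph{popular} if it is the first entry of at least $nt/2$ votes. There are at most $3nt/\rho$ votes, so at most $6/\rho$ polynomials $u$ are popular. For each of them, output the function $g_u$ that maps $z$ to the most frequent $b$ among the votes $(u,z,b)$, with ties and empty cases settled arbitrarily. After sorting the votes, the total time is $n\poly(q,m)=\tO(n\poly(q))$.

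Fix $p$ as in Lemma~\ref{l:flat}, and let $u=p|_\lambda$. Each trial casts at most one vote with first entry $u$. Call the trial \emph{bad} unless it casts $(u,z,p(z))$. For uniform $z$, the flat $W$ is uniform among those containing $\lambda$. So the expected fraction of bad trials is at most $2/q+1/q$. By Hoeffding's inequality, the fraction is below $4/q$, except with probability $e^{-2nt/q^2}=e^{-2nq}$. In that case $u$ is popular. Moreover, at most an $8/q<\eps$ fraction of the points $z$ have half or more of their trials bad, and $g_u(z)=p(z)$ at all other points.

There are fewer than $3/\rho<q$ choices of $p$, so the error probability is at most $e^{-nq}+qe^{-2nq}<q^{-n}$. Since there are only $q^n$ inputs, some outcome of the random choices works for all of them.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Can a binary search over fixed halves attain the optimal constant of \cite{GoSe}?
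\item For which tests can the advice in Theorem~\ref{t:main} be constructed deterministically, within the run-time of the search?
\end{itemize}

\appendix
\section{The Dependence on the Density in Max Cut}\label{s:app}

The proof of \cite[Theorem 1.1]{GM} rests on \cite[Lemma 5.2]{GM}. That lemma says that some partition of a small sample induces, by one majority vote at each vertex, a cut of value at least $1-\eps-10\zeta$. Consider the disjoint union of $K_{D,D}$ and $K_{D+1}$ as $D\to\infty$. It is regular, its density tends to $1/3$, and its optimum tends to $5/6$. All unsampled vertices of the clique have the same sampled neighbors, so they all go to the same side. Every induced cut therefore has value at most $2/3+o(1)$. This refutes the lemma for $\eps=1/5$ and $\zeta=1/100$.

The next proposition shows what a repair with the stated run-time would involve. It is an unconditional reduction. We do not claim impossibility from it, as a refutation of the Exponential Time Hypothesis has been announced~\cite{ETH}.

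\begin{proposition}
Suppose that for all $\eps<1/4$ and $\zeta<1/4-\eps$, a randomized algorithm finds a cut of value $1-\eps-O(\zeta)$ in any regular $\gamma$-dense graph with a cut of value at least $1-\eps$. Suppose that it runs in time $\poly(n)(1/\zeta)^{O(1/\gamma^2+1/\zeta^2)}$, where all hidden constants are absolute. Then 3SAT with $m$ clauses can be solved in randomized time $2^{\tO(m^{2/3})}$.
\end{proposition}

\begin{proof}
By the quasi-linear PCP theorem~\cite{Din} and the reductions of \cite{PY}, a formula can be mapped in polynomial time to a bounded-degree graph $H$ with $M=\tO(m)$ edges, and to numbers $c,c'$ with $c-c'=\Omega(1)$. The optimal cut of $H$ has value at least $c$ if the formula is satisfiable, and at most $c'$ otherwise. By doubling edges and adding loops, also at new vertices, we may assume that $H$ is a $\Delta$-regular multigraph, with $\Delta$ constant, and that $M$ is a cube. Let $d=M^{2/3}$. Fix a small constant $\delta$, and then a large integer constant $C$.

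\emph{A bilinear form.} We use the classical random embedding of $\ell_2$ into $\ell_1$ (cf.~\cite{FLM}). Let $R$ be a random $Cd\times d$ sign matrix. A sum of $j$ random signs has expected absolute value $\sqrt{2j/\pi}\pm O(1)$. So if $z\in\{0,\pm1\}^d$ has $\kappa d$ nonzero entries, the bounded differences inequality gives
\[
\|Rz\|_1=Cd^{3/2}\bigl(\sqrt{2\kappa/\pi}\pm\delta\bigr),
\]
except with probability $2e^{-\delta^2Cd/8}$. With probability $1-o(1)$, this holds for all $3^d$ vectors $z$.

Partition the edges of $H$ at random into blocks of size $d$. For a cut $x$ and a block $\beta$, let $z_\beta(x)$ have entries $(x_u-x_v)/2$ for $uv\in\beta$. Give each block a vector $y_\beta$ of $Cd$ new sign variables, and put
\[
\Phi(x,y)=\sum_\beta y_\beta^{\mathsf T}Rz_\beta(x),\qquad \Phi^*=\max_{x,y}\Phi(x,y)=\max_x\sum_\beta\|Rz_\beta(x)\|_1.
\]
If the formula is satisfiable, then with probability $1-o(1)$ a fixed optimal cut contains at least a $c-o(1)$ fraction of every block. In that case $\Phi^*\ge CM\sqrt d\,(\sqrt{2c/\pi}-2\delta)$. If it is unsatisfiable, concavity gives $\Phi^*\le CM\sqrt d\,(\sqrt{2c'/\pi}+\delta)$. The gap is $\Omega(M\sqrt d)$.

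\emph{A regular weighted graph.} Let $B$ be the symmetric integer matrix of the quadratic form $4\Phi$, indexed by the $\Theta(M)$ variables. Let the vector $s_\beta$ give each vertex of $H$ its degree in $\beta$, each new variable of $\beta$ the value $\Delta$, and every other variable $0$. Then $\sum_\beta s_\beta=\Delta\mathbf 1$ and $\|s_\beta\|_1=(2+C\Delta)d$. Hence $P=\sum_\beta s_\beta s_\beta^{\mathsf T}$ is positive semidefinite, has equal row sums $\Theta(d)$, and satisfies $|B_{uv}|\le P_{uv}\le\Delta^2$. Let
\[
W=\begin{pmatrix}P-B&P+B\\P+B&P-B\end{pmatrix}.
\]
Its quadratic form at $(a+b,a-b)$ equals $4a^{\mathsf T}Pa-4b^{\mathsf T}Bb$. Since $\Phi$ is bilinear, the minimum over vectors with entries in $[-1,1]$ is $-16\Phi^*$, and it is attained at a sign vector.

\emph{A simple graph.} Fix a prime $p>4\Delta^2$, and a nondegenerate alternating form $\omega$ on $\F_p^{2r}$, where $L=p^{2r}-1=\Theta(M)$. Replace each index $u$ of $W$ by the $L$ vertices $(u,i)$ with $0\ne i\in\F_p^{2r}$. Join $(u,i)$ to $(v,j)$ if $\omega(i,j)\in\{\pm1,\dots,\pm W_{uv}\}$. The graph is simple and regular, and its density is $\Theta(d/M)$.

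For each nontrivial additive character $\chi$ of $\F_p$, the matrix $(\chi(\omega(i,j)))_{i,j}$ has operator norm at most $p^r$, by orthogonality. So the $(u,v)$ block of the adjacency matrix is within $O(\sqrt L)$, in operator norm, of the matrix with all entries $2W_{uv}/p$. It is exactly zero if $W_{uv}=0$. The optimal cut therefore has value
\[
\frac12+\frac{8\Phi^*}{\sum_{u,v}W_{uv}}\pm O(L^{-1/2}).
\]
Since $\sum_{u,v}W_{uv}=\Theta(Md)$, the two cases are separated by known thresholds that are $\Omega(d^{-1/2})=\Omega(M^{-1/3})$ apart.

Finally, add a disjoint copy of the bipartite double cover. This preserves regularity, raises the optimum to at least $5/6$, and divides the gap and the density by $3$. Run the assumed algorithm for its allotted time, with $1-\eps$ equal to the upper threshold and $\zeta$ a small constant multiple of $M^{-1/3}$. Accept if it returns a cut above the lower threshold. Since $\gamma=\Theta(M^{-1/3})$, this takes time $M^{O(M^{2/3})}=2^{\tO(m^{2/3})}$.
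\end{proof}

\end{document}
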